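\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Superextensive Density Fluctuations at Parallel Temperature Interfaces in the Fast-Drive Katz--Lebowitz--Spohn Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Katz--Lebowitz--Spohn (KLS) lattice gas on a torus that is split, parallel to the drive, into a critical and a hot subsystem. Simulations of this model gave an exponent $b\approx0.92$ for the subsystem density fluctuations, whereas a scaling ansatz predicted $3/2$. We determine these fluctuations rigorously in the regime of fast hops along the drive, for Metropolis rates and $T_{\rm hot}\ge3T_c$. If the hot subsystem has width $2\ell$, the variance of the subsystem particle number is asymptotically proportional to $L_\parallel\ell^{3/2}$ times an explicit function of $t/\ell^2$. It thus exceeds the volume law by a factor $\ell^{1/2}$, grows initially as $t^{3/4}$, and reaches a plateau that corresponds to $b=7/8$ at the simulated aspect ratio. The cause is a coupling of the hot density to the slope of the critical order parameter at the interface. The same coupling makes the homogeneous state unstable to a current that circulates transverse to the drive. For arbitrary hopping rates along the drive, we show that $b\le5/4$ whenever the interfaces remain active.
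\end{abstract}

\section{Introduction}

When two systems far from equilibrium exchange particles, the contact between them can matter as much as their bulk properties. For driven lattice gases, even the densities on the two sides depend on the contact dynamics \cite{PAS,DM,GB}. Much less is known about the fluctuations across such a contact when one side is critical. The Katz--Lebowitz--Spohn (KLS) model \cite{KLS} is a natural setting for this question, since its transverse density modes are diffusive at high temperature and relax with dynamic exponent $z=4$ at the critical temperature $T_c$ \cite{JS,LC}.

Mukhamadiarov, Priyanka and T\"auber simulated a KLS gas divided into a critical and a hot region, with interfaces either transverse \cite{MPT1} or parallel \cite{MPT2} to the drive. In the parallel geometry, with $L_\parallel\propto L_\perp^3$, they described the density fluctuations of the critical subsystem by
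\begin{equation}\label{ansatz}
(\Delta\rho)^2\sim t^{-b}\,\hat\varrho\big(t/L_\parallel^{4/3}\big).
\end{equation}
Their scaling argument gave $b=3/2$, but their data collapsed for $b\approx0.92$. They attributed the difference to finite-size and boundary effects. They left open whether the observed scaling is asymptotic, and how thin a subsystem can be made without destroying it.

To our knowledge, this problem has not been treated analytically. The homogeneous KLS model becomes tractable when hops along the drive are much faster than transverse hops. This fast-drive limit is due to van Beijeren and Schulman \cite{vBS}. Krug, Lebowitz, Spohn and Zhang \cite{KLSZ} found its critical temperature and Gaussian fluctuations for general rates, and we use their reduction to row densities. Boundary conditions for conserved critical dynamics were classified by Diehl and Janssen \cite{DJ}, for a wall rather than a second conducting medium. Self-sustained currents were observed by Colangeli, De Masi and Presutti \cite{CDP} in a phase-separating system coupled to reservoirs.

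In this paper we solve the two-temperature problem in the fast-drive regime. We keep the interface rule, the random initial state and the aspect ratio of Ref.~\cite{MPT2}, and obtain the exponents, amplitude and full scaling function. The result is neither of the two bulk scaling laws. The critical region generates the fluctuations, while the hot region sets their time scale.

Our theorem concerns times of order $L_\perp^2$. It does not cover equal hopping rates along and across the drive, which is the case simulated in Ref.~\cite{MPT2}. For that case we prove only an inequality, which excludes $b=3/2$ as long as the interfaces do not freeze.

Section~\ref{s2} defines the model and reduces it to a chain of rows. Section~\ref{s3} states and proves the scaling law, and Sec.~\ref{s4} discusses it. The Appendix contains the inequality for arbitrary rates.

\section{Model description}\label{s2}

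\subsection{Two-temperature KLS model}

The torus has $M=L_\parallel$ columns and $L_\perp=2n+2\ell$ rows. Rows $-2n<y\le0$ form the critical subsystem, and rows $0<y\le2\ell$ the hot one. Row $y$ has coupling $K_y=J/T_y$, equal to $K_c$ or $K_h$ respectively. Spins $\sigma=\pm1$ denote particles and holes. The initial configuration is uniformly random at half filling.

The drive is infinite, so along a row each particle hops forward to an empty site at rate $\Gamma$ and never backward. Vertical neighbors $i$ in row $y$ and $j$ in row $y+1$ are exchanged at rate
\begin{equation}\label{rate}
\Phi\big((\sigma_i-\sigma_j)(K_yS_i-K_{y+1}S_j)\big),\qquad \Phi(u)=\min\{1,e^{-u}\}.
\end{equation}
Here $S_i$ and $S_j$ are the sums of the three other neighbors of $i$ and $j$. At an interface this is the particle-hole symmetric rule of Ref.~\cite{MPT2}, which weights the bond energies of each site with that site's temperature. The simulations correspond to $\Gamma=1$.

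We study two observables:
\begin{itemize}
\item $N(t)$, the particle number of the critical subsystem minus $nM$. Thus $(\Delta\rho)^2=\Var N/(2nM)^2$.
\item $Q(t)$, the net number of jumps in the $+y$ direction up to time $t$, summed over both interfaces.
\end{itemize}

\subsection{Fast-drive regime}

Fix $11/4<\alpha<\alpha'$, and let $\ell\to\infty$ with
\begin{equation}\label{regime}
\ell^{1/2}\ll n\le C\ell,\qquad \ell^\alpha\le M\le\ell^{\alpha'},\qquad \Gamma\ge M^{20},\qquad t\le C\ell^2 .
\end{equation}
This includes the geometry $n=\ell$, $M\propto\ell^3$ of Ref.~\cite{MPT2}. The power $20$ is merely a convenient sufficient one. Constants $c,C>0$ may depend on all fixed parameters.

Between vertical attempts, the rows are independent periodic exclusion processes with uniform invariant measures. The symmetric part of each generator has gap at least $c\Gamma/M^2$, because the gap of symmetric exclusion equals that of one random walker \cite{CLR}. After a time $t_1=CM^3/\Gamma$, each row is therefore within $2^{-M}$ of uniform in total variation. The probability that some waiting time between vertical attempts is shorter than $t_1$ is $O((ML_\perp)^2t\,t_1)=O(M^{-13})$.

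Up to an event of probability $O(M^{-13})$, we may thus resample every row uniformly, at fixed particle number, before each attempt. Since $N$ and $Q$ have fourth moments $O(M^{10})$, this changes their variances by $o(1)$. From now on we work with the resulting Markov chain for the row magnetizations $m_y\in[-1,1]$.

Layer $y$ consists of the bonds between rows $y$ and $y+1$. The interfaces are the layers $0$ and $\bar0=2\ell\equiv-2n$. An attempt in layer $y$ moves a particle up or down with probability $\pi_y^\pm(m)$. The current $j_y=2(\pi_y^+-\pi_y^-)$ is the expectation of an odd polynomial in eight spins. Each monomial of degree three or more has expectation $O(\|m\|_\infty^3+\|m\|_\infty/M)$, where the second term comes from sampling without replacement. Hence
\begin{equation}\label{current}
j_y=A_y(m_y-m_{y+1})-B_y^-(2m_y+m_{y-1})+B_y^+(2m_{y+1}+m_{y+2})+\mathcal E_y ,
\end{equation}
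with $|\mathcal E_y|\le C(\|m\|_\infty^3+\|m\|_\infty/M)$. The coefficients are
\[
A_y=\langle\Phi\rangle,\qquad B_y^-=-\tfrac13\langle S\Phi\rangle,\qquad B_y^+=\tfrac13\langle S'\Phi\rangle .
\]
Here $\Phi=\Phi(2K_yS-2K_{y+1}S')$, and $S,S'$ are independent sums of three fair signs.

Inside a subsystem, $B^\pm_y=B$. With $\zeta=e^{-4K}$,
\begin{equation}\label{bulk}
B=\frac{10-5\zeta-4\zeta^2-\zeta^3}{64},\qquad D:=A-5B=\frac{-8+40\zeta+26\zeta^2+6\zeta^3}{64}.
\end{equation}
The critical point is where the transverse diffusivity $D$ vanishes \cite{KLSZ}. This gives $\zeta_c\approx0.178449$, $K_c\approx0.43086$ and $B_c\approx0.14023$. We write $B_h,D_h$ for the hot values. Since $-4B'(\zeta)/D'(\zeta)\in[\frac12,\frac23]$ for $\zeta\in[0,1]$,
\begin{equation}\label{half}
0\le D_h+4B_h-4B_c\le D_h/2 .
\end{equation}

At the interface write $(A_0,B_0^-,B_0^+)=(I_0,I_c,I_h)$. Assume $T_{\rm hot}\ge3T_c$. Then $\Phi=1$ for $S<0$ and $\Phi=v^Se^{2K_hS'}$ for $S>0$, where $v=\sqrt{\zeta_c}$. Therefore
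\begin{gather*}
I_0=\frac12+\frac{3v+v^3}{8}\cosh^32K_h,\qquad I_c=\frac14-\frac{v+v^3}{8}\cosh^32K_h,\\
I_h=\frac{3v+v^3}{8}\cosh^22K_h\,\sinh2K_h .
\end{gather*}
Let $r_*\in[0,1)$ solve $B_h(1-r_*)^2=D_hr_*$, and define
\begin{equation}\label{g}
I=3(I_c-I_h),\quad \chi=\frac{4I_c-I_0+r_*I_h}{I},\quad \lambda=\chi+\frac{r_*}{1-r_*},\quad g=\lambda\sqrt{\frac{D_h}{B_c}} .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\hline\hline
$T_{\rm hot}/T_c$&$D_h$&$r_*$&$I_h$&$4I_c-I_0$&$I$&$g$\\
\hline
$\infty$&1&0&0&0.0833&0.5633&0.395\\
6&0.6123&0.0776&0.0247&0.0702&0.4834&0.488\\
3&0.3724&0.1671&0.0530&0.0291&0.3800&0.490\\
\hline\hline
\end{tabular}
\caption{Rounded values of the closed-form coefficients.}\label{tab}
\end{table}

The five middle columns of Table~\ref{tab} are monotone in $K_h$. Inserting the least favorable endpoint values on each of the two intervals into \eqref{g} gives
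\begin{equation}\label{bounds}
0<\chi<0.21,\qquad 0<g<0.86\qquad\text{for all }3T_c\le T_{\rm hot}\le\infty .
\end{equation}

Finally, introduce heights $h_y$ with $m_y=h_{y-1}-h_y$ and $h_0(0)=0$. A jump across layer $y$ changes $h_y$ by $\pm2/M$. Then $N=\frac M2(h_{\bar0}-h_0)$, and $Q$ is the increment of $\frac M2(h_0+h_{\bar0})$. Put $w_y=m_y-m_{y+1}=(\Delta h)_y$, with $\Delta$ the lattice Laplacian. Equation \eqref{current} becomes
\begin{equation}\label{sde}
dh=(-\A h+\mathcal E)\,dt+d\mathcal M .
\end{equation}
Inside a subsystem $-\A h=Dw-B\Delta w$, while at the interface
\begin{equation}\label{iface}
-(\A h)_0=(I_0-3I_c)w_0-Im_1-I_cw_{-1}-I_hw_1 .
\end{equation}
Layer $\bar0$ is the mirror image of layer $0$. The martingales $\mathcal M_y$ are orthogonal, and their predictable brackets grow at the rate
\begin{equation}\label{bracket}
4(\pi_y^++\pi_y^-)/M=\big(2A_y+O(\|m\|_\infty+1/M)\big)/M .
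\end{equation}

\section{Analytical results}\label{s3}

Let $\mathsf T_+=\tanh$, $\mathsf T_-=\coth$ and $q=(p/4)^{1/4}$. Define $\psi_\pm(\tau,x)$ by its Laplace transform in $\tau$, for large $\re p$, and from it the scaling functions $F_\pm$:
\begin{equation}\label{psi}
\hat\psi_\pm(p,x)=\frac{e^{-qx}\sin qx}{q\sqrt p\,[\mathsf T_\pm(\sqrt p)-g]},\qquad
F_\pm(\tau)=\int_0^\tau\!d\tau'\int_0^\infty\!dx\;\psi_\pm(\tau',x)^2 .
\end{equation}
Let $\xi=(B_c\ell^2/D_h)^{1/4}$. This is the length over which critical correlations spread during the diffusion time of the hot subsystem.

\begin{theorem}\label{main}
Let $T_{\rm cold}=T_c$ and $3T_c\le T_{\rm hot}\le\infty$. Fix $\tau>0$ and put $t=\tau\ell^2/D_h$. In the limit \eqref{regime},
\begin{equation}\label{result}
\frac{\Var N(t)}{M\xi^3}\to5g^2F_-(\tau),\qquad \frac{\Var Q(t)}{M\xi^3}\to5g^2F_+(\tau).
\end{equation}
Moreover, $N(t)/\sqrt{M\xi^3}$ and $Q(t)/\sqrt{M\xi^3}$ converge in law to centered Gaussians with these variances.
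\end{theorem}

The matrix $\A$ is not symmetric, and the interface could in principle support unstable microscopic modes. We first exclude these and estimate the linear response. We then control the nonlinear term $\mathcal E$.

\subsection{Interface response}

Consider $(s+\A)h=f$ with $\re s\ge0$ and $s\ne0$. The reflection that exchanges the two interfaces commutes with $\A$, so let $h$ and $f$ have parity $\pm$.

Take one subsystem, with coefficients $B,D$ and width $2d$. Label its layers by their distance $i=0,\dots,2d$ from layer $0$. Let $\Delta_0$ be the Dirichlet Laplacian on $0<i<2d$, and put
\[
\K=(s-D\Delta_0+B\Delta_0^2)^{-1},\qquad \iota=\delta_1\pm\delta_{2d-1}.
\]
The interior equations are solved by $h=\K[f+h_0(D-B\Delta_0)\iota-Bw_0\iota]$. On the first interior layer this gives
\[
h_1=(1-a)h_0-B\beta w_0+(\K f)_1,\qquad w_1=s\beta h_0+(1-e)w_0+(\Delta_0\K f)_1,
\]
where
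\[
\beta=(\K\iota)_1,\qquad e=1+B(\Delta_0\K\iota)_1,\qquad a=e-D\beta .
\]
Insert these expressions for both subsystems into $w_0=(\Delta h)_0$ and into \eqref{iface}. The result is
\begin{equation}\label{system}
\begin{aligned}
(a_c+a_h)h_0+Ww_0&=(\K_cf)_1+(\K_hf)_1,\\
Zh_0+\Lambda w_0&=f_0+I(\K_hf)_1-I_c(\Delta_0\K_cf)_1-I_h(\Delta_0\K_hf)_1,
\end{aligned}
\end{equation}
with
\begin{gather*}
W=1+B_c\beta_c+B_h\beta_h,\qquad Z=s(1+I_c\beta_c+I_h\beta_h)+Ia_h,\\
\Lambda=4I_c+I_h-I_0-I_ce_c-I_he_h+IB_h\beta_h .
\end{gather*}
Put $R=(a_c+a_h)/W$ and $\Omega=Z-\Lambda R$. If $W$ and $\Omega$ are nonzero in both parity sectors, then $s+\A$ is invertible. For a general $f$ we then have $h_0\pm h_{\bar0}=\sum_z\hat G_z^\pm f_z$, where
\begin{equation}\label{G}
\Omega\,\hat G^\pm=-\frac\Lambda W\K_c\iota-I_c\Delta_0\K_c\iota+\Big(I-\frac\Lambda W\Big)\K_h\iota-I_h\Delta_0\K_h\iota+\delta_0\pm\delta_{\bar0}.
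\end{equation}
Similarly we write $m_y=\sum_z\hat H_{yz}f_z$.

All these quantities are explicit. Let $\mu_{1},\mu_2$ be the roots of $B\mu^2-D\mu+s=0$; they avoid $[-4,0]$. Write $\mu=(1-r)^2/r$ with $r=e^{-\kappa}$ and $|r|<1$. Then $(\mu-\Delta_0)^{-1}\iota=\phi(\mu)$, where $\phi_i=(r^i\pm r^{2d-i})/(1\pm r^{2d})$. Partial fractions give
\begin{gather}
\K=\frac{(\mu_1-\Delta_0)^{-1}-(\mu_2-\Delta_0)^{-1}}{B(\mu_2-\mu_1)},\qquad
\Delta_0\K\iota=\frac{\mu_1\phi(\mu_1)-\mu_2\phi(\mu_2)}{B(\mu_2-\mu_1)},\label{pf}\\
h=\K f+\frac{(\mu_2h_0-w_0)\phi(\mu_1)-(\mu_1h_0-w_0)\phi(\mu_2)}{\mu_2-\mu_1}.\label{hom}
\end{gather}
The cases $\mu_1=\mu_2$ and $B_h=0$ (infinite temperature, $r_2=0$) are understood as limits.

\begin{lemma}\label{l1}
For semi-infinite subsystems, $\re W\ge1$, $R\ne0$ and $\re(\Omega/R)\ge I(\frac14-\chi)>0$ whenever $\re s\ge0$ and $s\neq0$.
\end{lemma}

\begin{proof}
By conjugation we may take $\theta=\arg s\in[0,\pi/2]$. Let $\nu$ be the spectral measure of $-\Delta_0$ at site $1$. It is a probability measure on $[0,4]$ with $\int\nu(dx)/x=1$. With $P=s+Dx+Bx^2$,
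\[
\beta=\int\frac{\nu(dx)}{P},\qquad a=\int\frac{s\,\nu(dx)}{xP},\qquad e=1-\int\frac{Bx\,\nu(dx)}{P}.
\]
Hence $\arg\beta\in[-\theta,0]$, $\arg a\in[0,\theta]$ and $\re e\ge e|_{s=0}$. In particular $\re W\ge1$, $\re e_c\ge0$ and $\re e_h\ge1-r_*$.

From \eqref{pf} we obtain
\[
B\beta=\frac{r_1r_2}{1-r_1r_2},\qquad a=\frac{(1-r_1)(1-r_2)}{1-r_1r_2}.
\]
Put $U=1+2B\beta$. The relations $\mu_1\mu_2=s/B$ and $\mu_1+\mu_2=D/B$ become
\begin{equation}\label{ids}
a^2=s\beta(1+B\beta),\qquad s(1-aU)=Da^2 .
\end{equation}
The first identity shows that $\arg a\le\theta/2$. Written as $U^2=1+4Ba^2/s$, it also gives $\re U^2\ge1$, so $\arg U\in[-\pi/4,0]$.

Since $W=(U_c+U_h)/2$, it follows that $R\ne0$ and $\arg R\in[0,\pi/2]$. The argument of $s(1+I_c\beta_c+I_h\beta_h)$ lies in $[0,\theta]$, so its quotient by $R$ has nonnegative real part. Therefore
\begin{equation}\label{re}
\re(\Omega/R)\ge I\,\big[\re(a_h/R-B_h\beta_h)-\chi\big].
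\end{equation}

Now write $u=U_c=1/a_c$, $U=U_h$ and $V=1/a_h$. By \eqref{ids},
\[
u^2(u^2-1)=4B_c/s,\qquad V^2(U^2-1)=4B_h/s,\qquad V^2-UV=D_h/s .
\]
These imply $(u^2-UV)(u^2+UV-1)=(4B_c-4B_h-D_h)/s$. Thus
\[
\frac{a_h}{R}-B_h\beta_h=\frac12+\frac{u^2-UV}{2(u+V)}=\frac12-\frac{D_h+4B_h-4B_c}{2\Pi},
\]
where
\[
\Pi=s(u+V)(u^2+UV-1)=D_hU+4B_c\Big(\frac1u+\frac V{u^2}\Big)+sV(uU+U^2).
\]
The arguments of $u,U,V$ lie in $[-\pi/4,0]$, and that of $sV$ lies in $[0,\pi/2]$. So every term of $\Pi$ has nonnegative real part, and $|\Pi|\ge D_h\re U\ge D_h$. By \eqref{half}, $\re(a_h/R-B_h\beta_h)\ge\frac14$. The lemma follows from \eqref{re} and \eqref{bounds}.
\end{proof}

\begin{lemma}\label{l2}
There are $\gamma,s_0>0$ such that, for large $\ell$, the matrix $s+\A$ is invertible on $\re s\ge\gamma D_h/\ell^2$. There $\|(s+\A)^{-1}\|_{\infty\to\infty}\le C/|s|$. For $|s|\le s_0$, uniformly in $y$,
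\[
\|\hat G^\pm\|_2\le C|s|^{-7/8},\qquad \|\hat H_{y\cdot}\|_2\le C|s|^{-5/8}.
\]
For $|s|\ge s_0$ both norms are at most $C/|s|$.
\end{lemma}

\begin{proof}
For large $|s|$, use the Neumann series. On a compact subset of $\{\re s\ge0,\ s\ne0\}$ the roots $\mu_j$ stay away from $[-4,0]$. There $\K$ has an exponentially decaying kernel, and $a,\beta,e$ converge uniformly to their semi-infinite values. Lemma~\ref{l1} then bounds $W$ and $\Omega$ away from zero. It remains to treat small $s$.

Put $\varepsilon=|s|^{1/4}$ and $q_s=(s/4B_c)^{1/4}$. In the critical subsystem,
\[
\kappa_{1,2}=(1\pm\mathrm i)q_s(1+O(\varepsilon^2)),\qquad \re\kappa_j\ge c\varepsilon,
\]
and $n\varepsilon\to\infty$ by \eqref{regime}. In the hot subsystem, $\kappa_1=\sqrt{s/D_h}\,(1+O(|s|))$ and $r_2=r_*+O(|s|)$. Let $\mathsf T=\mathsf T_\pm(\ell\sqrt{s/D_h})$. Since $g<1$, we can choose $\gamma$ so large that $|\mathsf T-1|<\min\{1,1-g\}/2$. As $s\to0$ and $\ell\to\infty$, \eqref{pf} gives, uniformly,
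\begin{gather*}
a_c=e_c\simeq q_s,\qquad B_c\beta_c\simeq\frac1{2q_s},\qquad a_h\simeq\sqrt{\frac s{D_h}}\,\mathsf T,\\
B_h\beta_h\to\frac{r_*}{1-r_*},\qquad e_h\to1-r_* .
\end{gather*}
Consequently
\begin{equation}\label{small}
W\simeq\frac1{2q_s},\qquad R\simeq\sqrt{\frac s{B_c}},\qquad\Lambda\to I\lambda,\qquad \Omega\simeq I\sqrt{\frac s{D_h}}\,(\mathsf T-g).
\end{equation}
In particular $|\Omega|\ge c\varepsilon^2$.

By the method of images, $(\mu-\Delta_0)^{-1}_{ij}$ is bounded by $C|\kappa|^{-1}e^{-|i-j|\re\kappa}$, and its gradient by $|\kappa|$ times this. So \eqref{pf} yields the following orders:
\begin{center}
\begin{tabular}{lccccc}
&$\K_{ij}$&$\nabla\K_{ij}$&$(\K\iota)_i$&$(\Delta_0\K\iota)_i$&decay length\\ \hline
critical&$\varepsilon^{-3}$&$\varepsilon^{-2}$&$\varepsilon^{-2}$&$1$&$\varepsilon^{-1}$\\
hot&$\varepsilon^{-2}$&$1$&$1$&$1$&$\varepsilon^{-2}$
\end{tabular}
\end{center}
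The exponential decay is in $|i-j|$ for the first two columns, and in the distance from the interfaces for the next two.

The first term on the right of \eqref{G} therefore has $2$-norm $O(\varepsilon^{-3/2})$. The other terms have $2$-norm $O(\varepsilon^{-1})$, and all terms have $1$-norm $O(\varepsilon^{-2})$. Together with the first line of \eqref{system}, this gives
\[
|h_0|+\varepsilon^{-2}|w_0|\le C\min\{\varepsilon^{-7/2}\|f\|_2,\ \varepsilon^{-4}\|f\|_\infty\}.
\]
In both subsystems, the last term of \eqref{hom} is at most $C(|h_0|+\varepsilon^{-2}|w_0|)$, and its gradient is at most $C\varepsilon$ times this. Finally, $|\K f|\le C\varepsilon^{-4}\|f\|_\infty$ and $|\nabla\K f|\le C\varepsilon^{-5/2}\|f\|_2$. These are the claimed bounds.
\end{proof}

Let $G^\pm(t)$ and $H(t)$ be the inverse Laplace transforms, and put $t_0=\tau\ell^2/D_h=\tau\xi^4/B_c$. Lemma~\ref{l2} has three consequences:
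\begin{gather}
\sup_{t\le t_0}\|e^{-t\A}\|_{\infty\to\infty}\le C\ln\ell,\qquad \int_0^{t_0}\|H_{y\cdot}(t)\|_2^2\,dt\le C\ell^{1/2},\label{time}\\
\xi^{-3}\int_0^{t_0}\sum_zA_z\,G_z^\pm(t)^2\,dt\to10g^2F_\pm(\tau).\label{limit}
\end{gather}
For the first, invert $(s+\A)^{-1}-(s+1)^{-1}$ along the line $\re s=\gamma D_h/\ell^2$. This difference is $O(|s|^{-2})$ at infinity. The second is Plancherel's identity on the same line.

For the third, note that frequencies $|s|>s_0$ contribute $O(1)$ to the Plancherel integral. All terms of \eqref{G} but the first contribute $O(\int|s|^{-3/2}|ds|)=O(\ell)$, which is $o(\xi^3)$. In the first term put $s=pD_h/\ell^2$ and $i=\lceil\xi x\rceil$, so that $q_s=q/\xi$. For fixed $p$, \eqref{pf} gives $2B_cq_s^2(\K_c\iota)_i\to e^{-qx}\sin qx$. With \eqref{small},
\[
B_c\xi^{-3}\,\hat G^\pm_{\lceil\xi x\rceil}\to-g\,\hat\psi_\pm(p,x)\qquad\text{in }L^2(dx),
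\]
where the left side is restricted to $x<n/\xi$. Its norm is dominated by $C|p|^{-7/8}$, which is square integrable on $\re p=\gamma$.

By Plancherel's identity, $\xi\,G^\pm_{\lceil\xi x\rceil}(\tau'\xi^4/B_c)$ converges to $-g\psi_\pm(\tau',x)$ in $L^2(e^{-2\gamma\tau'}d\tau'dx)$. The two interfaces contribute equally, and $A_z=5B_c$ in the critical subsystem. This proves \eqref{limit}.

\subsection{Density fluctuations}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\epsilon\in(0,\frac14)$ with $6\epsilon<\alpha-\frac{11}4$, and put $\eta=\ell^{1/2+2\epsilon}M^{-1/2}$. Duhamel's formula for \eqref{sde} reads
\begin{equation}\label{duh}
h(t)=e^{-t\A}h(0)+\int_0^te^{-(t-t')\A}\,\big[d\mathcal M(t')+\mathcal E(t')\,dt'\big].
\end{equation}
Cover $[0,t_0]$ by a grid of mesh $1/M$. Let $\mathcal G$ be the event that the following three conditions hold.
\begin{enumerate}
\item $\|h(0)\|_\infty\le\ell^{1/2+\epsilon}M^{-1/2}$.
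\item No layer receives more than $\ell^\epsilon$ attempts in any grid interval.
\item At every grid time, the martingale contribution to every $m_y$ in \eqref{duh} is at most $\eta/3$ in modulus.
\end{enumerate}

The complement of $\mathcal G$ has probability smaller than any power of $1/\ell$. For (1), $Mh_y(0)$ is a sum of at most $CM\ell$ spins drawn without replacement, and Hoeffding's inequality \cite{Hoe} applies. For (2), the number of attempts is Poisson with mean one. For (3), we use that a martingale $X$ with jumps at most $b_1$ and predictable bracket at most $b_2$ satisfies \cite{vdG}
\[
\mathbb P(|X|\ge x)\le2\exp\big[-x^2/2(b_1x+b_2)\big].
\]
By \eqref{time} and \eqref{bracket}, we may take $b_1=C\ln\ell/M$ and $b_2=C\ell^{1/2}/M$. The union bounds involve only polynomially many events.

On $\mathcal G$ we claim that $\|m\|_\infty\le\eta$ at all grid times. This holds at time zero by (1). Suppose it holds up to some grid time. By (2), $\|m\|_\infty\le2\eta$ until the next one, so $|\mathcal E_y|\le C\eta^3$. At that next time, \eqref{time} and the Cauchy--Schwarz inequality give
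\[
|m_y|\le C\ln\ell\,\|h(0)\|_\infty+\eta/3+C\eta^3(t_0L_\perp)^{1/2}\ell^{1/4}.
\]
The first term is $o(\eta)$. So is the last, because $\eta^2\ell^{7/4}=\ell^{11/4+4\epsilon}/M\to0$. This proves the claim.

On $\mathcal G$, therefore, $(h_0\pm h_{\bar0})(t_0)$ differs from
\[
X^\pm=\int_0^{t_0}\sum_zG_z^\pm(t_0-t')\,d\mathcal M_z(t')
\]
by at most
\[
C\ln\ell\,\big(\|h(0)\|_\infty+\eta^3t_0\big)=o(\ell^{3/4}M^{-1/2}).
\]
Here we used $\ell^{11/4+6\epsilon}\ln\ell/M\to0$. The initial value subtracted in the definition of $Q$ is equally small. All moments involved are polynomially bounded in $\ell$, so the complement of $\mathcal G$ is negligible in mean square.

By \eqref{bracket} and \eqref{limit}, the bracket of $X^\pm$ on $\mathcal G$ is
\[
(20g^2F_\pm(\tau)+o(1))\,\xi^3/M,
\]
and it never exceeds $C\xi^3/M$. Multiplying by $M^2/4$ proves \eqref{result}. The jumps of $X^\pm$ are $O(\ln\ell/M)$, which is negligible against its standard deviation. The martingale central limit theorem \cite{EK} then gives the Gaussian limits.
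\end{proof}

\subsection{Growth, plateau and transverse instability}

\begin{corollary}
The scaling functions have the following limits.
\begin{enumerate}
\item As $\tau\to0$, $F_\pm(\tau)\simeq F_0\,\tau^{3/4}/(1-g)^2$, where $F_0>0$ does not depend on $g$.
\item As $\tau\to\infty$, $F_-$ converges to
\[
F_-(\infty)=\frac1{2\pi\cos(\pi/8)}\int_0^\infty\frac{\omega^{-7/4}\,d\omega}{|\coth\sqrt{\mathrm i\omega}-g|^2}<\infty .
\]
\item As $\tau\to\infty$, $F_+(\tau)\simeq C_g\,e^{2\tau\artanh^2g}$ with $C_g>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Rescale $p\to p/\tau$ and $x\to\tau^{1/4}x$. This extracts the factor $\tau^{3/4}$ and replaces $\mathsf T_\pm(\sqrt p)$ by $\mathsf T_\pm(\sqrt{p/\tau})$, which tends to $1$ uniformly on $\re p=1$. Plancherel's identity gives the claim.

(2) The zeros of $\coth\sqrt p-g$ are at $\sqrt p=\artanh g+\mathrm i\pi(j+\frac12)$, with $j\in\mathbb Z$. They have $\re p<0$, because $g<0.86<\tanh(\pi/2)$. Also $\|\hat\psi_-(p,\cdot)\|_2^2$ is $O(|p|^{-3/4})$ at zero and $O(|p|^{-7/4})$ at infinity. Plancherel's identity thus applies on the imaginary axis. For $p=\mathrm i\omega$ with $\omega>0$,
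\[
|q|^2=\frac{\omega^{1/2}}2,\qquad\int_0^\infty|e^{-qx}\sin qx|^2dx=\frac{1}{4\,\omega^{1/4}\cos(\pi/8)},
\]
which gives the formula.

(3) Since $0<g<1$, the function $\tanh\sqrt p-g$ has a simple zero at $p_*=\artanh^2g>0$. Its other zeros have real part at most $p_*-\pi^2$. After the pole at $p_*$ is subtracted, Plancherel's identity applies on a line $\re p=\gamma'$ with $0<\gamma'<p_*$. Hence $\psi_+$ is $e^{p_*\tau}$ times the nonzero residue, plus a remainder in $L^2(e^{-2\gamma'\tau}d\tau\,dx)$.
\end{proof}

For small $\tau$, the limit in Theorem~\ref{main} thus reads
\[
\Var N\simeq5F_0\Big(\frac g{1-g}\Big)^2L_\parallel(B_ct)^{3/4}.
\]
For the geometry of Ref.~\cite{MPT2}, with $n=\ell$ and $L_\parallel\propto\ell^3$,
\begin{equation}\label{drho}
(\Delta\rho)^2\simeq\frac{5g^2\xi^3}{4L_\parallel\ell^2}\,F_-\Big(\frac{D_ht}{\ell^2}\Big)\propto\ell^{-7/2}F_-\Big(\frac{D_ht}{\ell^2}\Big).
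\end{equation}
In the convention \eqref{ansatz}, a plateau has height proportional to $\ell^{-4b}$. The plateau of \eqref{drho} therefore corresponds to $b=7/8$. It is reached on the time scale $\ell^2$, which does not appear in \eqref{ansatz}.

Part (3) shows that the homogeneous state is linearly unstable. A current around the torus, transverse to the drive, grows at the rate $D_h\artanh^2(g)/\ell^2$. Its sign is random, so it is invisible in ensemble-averaged currents.

This instability depends on the rates. The proof of Theorem~\ref{main} uses only \eqref{half}, $I_c,I_h\ge0$, $I>0$, $\chi<\frac14$ and $g<1$. Consider heat-bath rates $\Phi(u)=1/(1+e^u)$ with $T_{\rm hot}=\infty$. Then $D_h=I_0=\frac12$, $B_h=I_h=0$ and $B_c=\frac1{10}$. The critical coupling solves
\[
5\tanh2K_c+4\tanh4K_c+\tanh6K_c=\tfrac{32}5,
\]
so $K_c<0.27$ and $I_c=(\tanh K_c+\tanh3K_c)/8<\frac18$. All the conditions hold, now with $g<0$. The theorem and the exponents are unchanged, but $\hat\psi_+$ has no pole in $\re p>0$.

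\section{Conclusion}\label{s4}

We have derived the scaling law for the subsystem density fluctuations of the two-temperature KLS model in the fast-drive regime. It has a simple interpretation. At low frequency, the second line of \eqref{system} says that the magnetization on the hot side equals $\lambda$ times the outward slope of the critical magnetization.

The hot subsystem averages that slope over its diffusion time, and so responds to critical modes of wavelength $\xi\propto\ell^{1/2}$ or longer. These give the slope a variance of order $1/(L_\parallel\xi)$. Multiplying by the squared hot volume $(L_\parallel\ell)^2$ gives $L_\parallel\ell^{3/2}$. The coupling $g$ is dimensionless because the critical dynamic exponent is exactly twice the diffusive one. The scaling function therefore varies continuously with $g$, while the exponents do not.

The theorem answers two questions of Ref.~\cite{MPT2} in this regime. First, the critical signature is asymptotic: on the time scale $\ell^2$ it dominates the volume law by a factor $\ell^{1/2}$. Second, the critical subsystem can be made much thinner than the hot one, since any width $n\gg\ell^{1/2}$ gives the same $\Var N$.

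The measured value $b\approx0.92$ lies between our $7/8$ and the value $1$ of the volume law, which is the order of the noise produced in the hot region. This agreement is only suggestive, because the simulated systems were small and had $\Gamma=1$. The row-averaged modes are Gaussian with $z=4$ in the KLS field theory as well \cite{JS,LC}. We therefore conjecture that \eqref{drho} holds at $\Gamma=1$ with different constants and possibly the opposite sign of $g$. Proving this remains open, as does the state reached once the instability saturates.

\section*{Appendix: Arbitrary hopping rates along the drive}

Let $\mathcal N(t)$ be the number of interface bonds that join a particle to a hole.

\begin{proposition}
For any $\Gamma>0$ and any positive temperatures, there is a constant $c>0$, independent of the system size and of $t$, such that $\Var N(t+1)\ge c\,\mathbb E\,\mathcal N(t)$.
\end{proposition}

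\begin{proof}
Construct the dynamics from independent Poisson clocks and acceptance variables on the bonds. Given the configuration at time $t$, select at least $\mathcal N(t)/C$ of the counted bonds, at mutual distances greater than $10$. Call a selected bond quiet if no other bond within distance $3$ rings during $[t,t+1]$. This has probability at least $c$.

Now condition also on the clocks and acceptance variables of all bonds other than the quiet ones. No other move reads or changes the endpoints of a quiet bond, and the neighbors of those endpoints are frozen. The quiet bonds therefore evolve as independent two-state chains, with rates between $e^{-12\max_yK_y}$ and $1$. The rest of the evolution is determined by the conditioning.

Each quiet bond has exactly one endpoint in the critical subsystem, and so adds at least $c$ to the conditional variance of $N(t+1)$. Taking expectations completes the proof.
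\end{proof}

Suppose that $\mathbb E\,\mathcal N\ge cL_\parallel$. This is expected when the hot subsystem is disordered, although we have not proved it for $\Gamma=1$. In the simulated geometry the proposition then gives $(\Delta\rho)^2\ge c\,\ell^{-5}$. At $t\propto\ell^4$, the form \eqref{ansatz} consequently requires $b\le5/4$. Under this hypothesis the value $3/2$ cannot be reached at any system size large enough for scaling to apply.

\end{document}
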